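\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\E}{{\sf E}}
\newcommand{\htheta}{\widehat{\theta}}
\newcommand{\hmu}{\widehat{\mu}}

\title{Guaranteed Expected Payoffs Without Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Csóka gave a budget-balanced dynamic mechanism in which a truthful agent secures a fixed expected payoff against any behavior of the others, and these payoffs add up to the efficient total \cite{Cs}. His proof follows a martingale through the game. We give a proof that uses one equality of distributions and one telescoping sum of real numbers. It covers the full model, including hidden decisions, a public type and arbitrary side communication. It also needs a weaker privacy assumption, under which the martingale property can fail.
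\end{abstract}

\section{Introduction}

Paying each agent for his effect on the others is the classical way to implement efficient decisions. It goes back to Vickrey, Clarke and Groves \cite{Vickrey,Clarke,Groves}. Arrow \cite{Arrow} and d'Aspremont and Gérard-Varet \cite{AGV} balanced the budget by paying for expected effects, and Athey and Segal \cite{AtSe} carried this over to dynamic problems. Building on his tendering mechanism \cite{CsE}, Csóka \cite[Section~5]{Cs} processed the reports one at a time and settled each effect between the two agents concerned. He proved that truthfulness is then an \emph{efficient Nash equilibrium with guaranteed expected payoffs}. Safronov \cite{Saf} had obtained such a guarantee from pairwise compensations in the social choice problem with independent private values. The dynamic mechanism was developed further in \cite{CLRT}, and it is now called the Guaranteed Utility Mechanism.

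The proof in \cite{Cs} states that the anticipated utility of a truthful agent plus his accumulated transfers is a martingale. Recent treatments also condition on the whole history. Csóka and Viczián \cite{CsVi} study the guarantee through conditional expectation operators, and Lin, Onyeze, Fikioris, Banerjee and Tardos \cite{Lin} use that a truthful report has zero expected effect given all earlier reports.

In this paper, we prove Csóka's theorem by comparing ordinary expectations. We stop the game after some report, let a simulation finish it, and observe that it makes no difference whether a truthful report is real or simulated. This is the replacement method of Lindeberg \cite{Lindeberg}, known in cryptography as the hybrid argument \cite{GoMi}. Two earlier ingredients are close to ours. A real report is compared with a simulated one in \cite{Lin}, for the purpose of estimating its effect quickly. The conditional-law identities of \cite{CsVi} are whole-history versions of the equality of distributions that we use.

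\subsection{The setup}

We use the model of \cite[Section~5]{Cs}. Let $N=\{1,\dots,n\}$ be the agents, and let $N_0=N\cup\{0\}$, where the index $0$ refers to the public type and the public decision. Types lie in a finite set $\Theta$, decisions lie in a set $X$, and all maps are assumed measurable. Starting from a fixed profile $\theta_0\in\Theta^{N_0}$, round $t=1,\dots,k$ runs as follows.
\begin{itemize}
\item The planner chooses $x^0_t\in X$, and then each agent $i$ chooses a possibly hidden $x^i_t\in X$.
\item For each $l\in N_0$, Nature draws $\theta^l_t$ from $\mu(\theta^l_{t-1},\theta^0_{t-1},x^0_t,x^l_t)$, using fresh independent randomness. Agent $i$ sees $\theta^i_t$, and everybody sees $\theta^0_t$.
\item Each agent $i$ gives the planner a report $\htheta^i_t\in\Theta$. We put $\htheta^0_t=\theta^0_t$ and $\htheta_0=\theta_0$.
\end{itemize}
The payoff of agent $i$ is $F^i=v(\theta^i_k)+y^i$, where $v\colon\Theta\to\mathbb R$ is given and $y^i$ is his net transfer.

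The agents have perfect recall, and they may exchange or receive further signals. A strategy maps information to actions, with any coin tosses counted as information. Let $\phi^{-i}_t$ be the joint information of the agents other than $i$ when they report in round $t$, including the public types so far. The \textbf{truthful} strategy $s^i_*$ reports the true types and follows the recommendations of the planner. We make one assumption on the signals, for all $i$ and $t$ and all strategies of the others.

\begin{quote}
\textbf{(P)} If $i$ is truthful, then $\theta^i_t$ is independent of $\phi^{-i}_t$ given $(\theta^i_{t-1},\theta^0_{t-1},x^0_t,x^i_t)$.
\end{quote}

\subsection{The mechanism}

A \textbf{policy} $\xi$ assigns decisions $\xi(t,\theta)\in X^{N_0}$ to each round $t$ and each profile $\theta$ of the previous round. It is \textbf{efficient} if applying it to the true types maximizes $\E\sum_{i\in N}v(\theta^i_k)$ among all ways of making decisions based on the past. (Maximizing among policies gives the same notion, see Appendix~\ref{app}.) The planner fixes a policy $\xi$. In round $t$ she chooses $\xi^0(t,\htheta_{t-1})$ and recommends $\xi^i(t,\htheta_{t-1})$ to agent $i$.

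She records $M=k(n+1)$ \textbf{entries}, in the order $\htheta^0_t,\htheta^1_t,\dots,\htheta^n_t$ within each round. We say that $\htheta^l_t$ belongs to $l$. Her \textbf{state} $z_m$ after $m$ entries consists of the last complete profile and the entries recorded since then.\footnote{Two conventions are implicit in \cite{Cs}. The public type is processed before the reports, as it is known before they are made. The previous profile is kept during a round, as it determines the decisions of that round.} Thus $z_0=\theta_0$ and $z_M=\htheta_k$. From any state, even one that is impossible under truthful play, she can \textbf{simulate} the remaining entries by drawing each missing $\htheta^l_t$ in turn from
\[
\hmu^l_t=\mu\big(\htheta^l_{t-1},\ \htheta^0_{t-1},\ \xi^0(t,\htheta_{t-1}),\ \xi^l(t,\htheta_{t-1})\big).
\]

\begin{Def}[\textbf{the mechanism of \cite{Cs}}]
The forecast $\Upsilon^j_m$ is the mean of $v(\htheta^j_k)$ in the simulation started from $z_m$. If entry $m$ belongs to an agent $i$, then every other agent $j$ pays him the signed amount $\Upsilon^j_m-\Upsilon^j_{m-1}$. There are no other transfers.
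\end{Def}

\begin{Note}
Both privacy assumptions of \cite{Cs} imply \textnormal{(P)}. The weaker one asks that, for a truthful $i$ and given $\theta^i_{t-1}$, the new type be independent of $\phi^{-i}_t$ jointly with the earlier information of $i$. We drop this earlier information. The other three conditioning variables in \textnormal{(P)} can be added freely, because they are functions of $\theta^i_{t-1}$ and $\phi^{-i}_t$.
\end{Note}

\section{The martingale property is more than we need}\label{sec:ex}

The martingale used in \cite{Cs} is the forecast for a truthful agent plus his net transfers so far. Write $S_t$ for its value after round $t$. The following example shows that (P) does not make this process a martingale. The proof in Section~\ref{sec:proof} does not depend on the example.

\begin{Example}\label{ex}
There are two agents and four rounds, and the public type is constant. The only decision that matters is the last public one, $x\in\{-1,1\}$. With independent uniform signs $e,w,b,c$, the types are as follows. (They are also labeled by owner and round, so a single $\mu$ generates them.)
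\[
\begin{array}{c||c|c|c|c}
 & t=1 & t=2 & t=3 & t=4\\ \hline\hline
\text{agent }1 & 0 & 0 & c & xc\\ \hline
\text{agent }2 & w(1+e)/2 & w & (w,b) & w+xb
\end{array}
\]
The function $v$ returns the number in the last column. Only the planner sees the reports. The only extra signal is that agent $1$ learns the product $eb$ just before he reports in round $3$.
\end{Example}

Here $e$ tells whether agent $2$ learns his bonus $w$ early. Assumption (P) holds, the only nontrivial case being that $b$ is independent of $(w,c,eb)$. The total utility is $w+x(b+c)$, so it is efficient to set $x$ to the reported $b$ and keep all other decisions constant.

Let agent $2$ be truthful, and let agent $1$ report $\widehat c=eb$ in round $3$. The only nonzero transfer is then $b\,\widehat c=e$, paid to agent $2$ for his third report. So for agent $2$,
\[
S_0=1,\qquad S_1=1+w(1+e)/2,\qquad S_2=1+w,\qquad S_3=S_4=1+w+e.
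\]
The increment $S_3-S_2=2|S_1-1|-1$ is nonzero and is determined by $S_1$. Hence $S$ is not a martingale with respect to any filtration. Nevertheless $\E(S_4)=S_0$, which is all that the guarantee asks for.

\section{How to prove the theorem without a martingale}\label{sec:proof}

\subsection{The equilibrium concept and the proof}

\begin{Def}[\cite{Cs}]
A strategy profile $s_*$ is an \textbf{efficient Nash equilibrium with guaranteed expected payoffs} $C^1,\dots,C^n$ if
\begin{align}
\E\big(F^i(s^i_*,s^{-i})\big)&\ge C^i\qquad\text{for all } i\in N \text{ and all } s^{-i},\label{eq:guar}\\
\sup_s\sum_{i\in N}\E\big(F^i(s)\big)&=\sum_{i\in N}C^i.\label{eq:eff}
\end{align}
\end{Def}

As noted in \cite{Cs}, no agent or coalition can gain in total by deviating from such a profile, since the others keep their shares of a sum that cannot grow.

\begin{Theorem}
Assume \textnormal{(P)}, and let $\xi$ be efficient. Then the truthful strategies form an efficient Nash equilibrium with guaranteed expected payoffs $C^i=\Upsilon^i_0$. Moreover, \eqref{eq:guar} holds with equality.
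\end{Theorem}

\begin{proof}
Let $i$ be truthful, and fix any strategies of the others. Let $H_m$ be the experiment in which the first $m$ entries come from this play and the rest are simulated. By the definition of the forecast, the number $a^j_m=\E(\Upsilon^j_m)$ is the mean of $v(\htheta^j_k)$ in $H_m$.

Suppose that entry $m$ is $\htheta^l_t$ with $l\in\{0,i\}$. In the play, this is a true type, and Nature draws it from $\hmu^l_t$, because the planner has all four arguments of $\mu$ right. This is also its distribution given $z_{m-1}$. Indeed, for $l=0$ that state is fixed before the draw, and for $l=i$ it is a function of $\theta^i_{t-1}$ and $\phi^{-i}_t$, so (P) applies. Thus $z_m$ has the same distribution in $H_{m-1}$ as in $H_m$. Both experiments continue from $z_m$ by the same simulation, so
\begin{equation}\label{eq:same}
a^j_m=a^j_{m-1}\quad\text{for all } j\in N,\text{ whenever entry $m$ belongs to $0$ or to $i$.}
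\end{equation}

By \eqref{eq:same}, agent $i$ receives nothing on average for his own entries. For each entry $m$ of another agent, he pays $a^i_m-a^i_{m-1}$ on average. By \eqref{eq:same} again, we may sum this over all entries:
\[
\E(y^i)=-\sum_{m=1}^M\big(a^i_m-a^i_{m-1}\big)=a^i_0-a^i_M=C^i-\E\big(v(\theta^i_k)\big).
\]
This is \eqref{eq:guar} with equality.

The transfers cancel in $\sum_iF^i$, and truthful play carries out the efficient policy. So truthful play attains the supremum in \eqref{eq:eff}, and we have just seen that its value is $\sum_iC^i$.
\end{proof}

\subsection{Comparison with the martingale argument}

The argument in \cite{Cs} is itself stated in a few lines, so the saving lies in what has to be set up and checked. To verify that argument, one chooses a filtration that separates the simultaneous reports of a round. One then checks that the forecast for $i$ has zero conditional drift at his own entries and at the public ones. The same is needed for the forecasts of the others at his entries, since these determine his income. At the remaining entries, one checks that the transfer cancels the change of the forecast. The filtration, the income term and the use of privacy are left implicit in \cite{Cs}.

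We keep the cancellation, which is the idea behind the mechanism, as a telescoping sum of numbers. The rest is replaced by the fact that two experiments have the same distribution of outcomes. This fact involves neither utilities nor transfers. We need no running account, no filtration and no recursion for the forecasts, and we condition only on the current state. Example~\ref{ex} shows that the whole-history property is not being used implicitly: it is false there, and our proof still applies.

\appendix

\section{Efficiency among policies is enough}\label{app}

The word ``efficient'' in \cite{Cs} could also be read as ``best among policies''. The two readings agree by a standard argument of Derman and Strauch \cite{DeSt}, which we include so that the theorem is proved under either one.

\begin{Lemma}
If $\xi$ maximizes $\E\sum_{i\in N}v(\theta^i_k)$ among policies applied to the true types, then it is efficient.
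\end{Lemma}

\begin{proof}
Take any way of making decisions based on the past, with true profiles $\theta_t$ and decision vectors $x_t$. Build a random policy $\xi'$ by drawing $\xi'(t,\theta)$, independently for each pair $(t,\theta)$, from the distribution of $x_t$ given $\theta_{t-1}=\theta$. If this event has probability $0$, use any value.

Run $\xi'$ from $\theta'_0=\theta_0$ with fresh draws of Nature, and call the resulting profiles $\theta'_t$. Then $\theta'_{t-1}$ is independent of $\xi'(t,\cdot)$. So if $\theta'_{t-1}$ is distributed as $\theta_{t-1}$, then $\big(\theta'_{t-1},\xi'(t,\theta'_{t-1})\big)$ is distributed as $(\theta_{t-1},x_t)$, and hence $\theta'_t$ is distributed as $\theta_t$. By induction this holds for $t=k$. The given expected total is therefore an average of expected totals of policies, and none of these exceeds that of $\xi$.
\end{proof}

\end{document}
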